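\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\Tr}{\mathrm{Tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Degree Bound for Totally Invariant Cycles]
{A Short Proof of the Degree Bound for Totally Invariant Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an int-amplified endomorphism of a smooth projective variety, of
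degree invertible in the ground field. Chang and Luo bounded the total degree
of its totally-periodic subvarieties of each codimension by a finite
difference of a Hilbert function. We give a short proof, valid for normal
varieties as well. The gap between the bound and the total degree is a finite
difference of the Hilbert function of a twisted ideal sheaf, and this
difference is nonnegative because it is again a Hilbert function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic, and
varieties over $k$ are integral.

\medskip

Consider an endomorphism $f$ of a projective variety $X$ of dimension
$n\geq1$. A closed subset $Z\subseteq X$ is \emph{totally-periodic} if the
sets $(f^b)^{-1}(Z)$ and $Z$ agree for some $b\geq1$, and \emph{totally
invariant} if one can take $b=1$. We write $T_\infty^r(X,f)$ for the set of
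totally-periodic subvarieties of codimension $r$. The map $f$ is
\emph{int-amplified} if some ample Cartier divisor $H$ has $f^*H-H$ ample
\cite{Men20}. Then $f^*H$ is ample, which forces $f$ to be finite and
surjective.

For a non-invertible surjective endomorphism of $\PP^n_{\mathbb C}$,
Forn\ae ss--Sibony bounded the degree of a totally invariant hypersurface by
$n+1$ \cite[Proposition~4.2]{FS94}. Finiteness in all codimensions is due to
Dinh--Sibony \cite[\S~3.4]{DS03} and, for int-amplified maps, to Meng--Zhang
\cite[Proposition~3.6]{MZ20}. Chang--Luo made this finiteness effective on
every smooth projective variety \cite[Theorem~1.1]{CL26}. More recently,
totally invariant subvarieties of $\PP^n_{\mathbb C}$ were shown to be linear
\cite{LM26}, and even to be coordinate subspaces in a common coordinate system
\cite{MY26}. These last two results concern projective space in characteristic
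zero and do not cover the bound of Chang--Luo.

The purpose of this note is to give a simpler proof of that bound. The theorem
below is \cite[Theorem~1.1]{CL26} with two hypotheses weakened: there $X$ is
smooth and $L^{\otimes a}$ is very ample.

\begin{theorem}\label{thm: main}
Let $f$ be an int-amplified endomorphism of a normal projective variety $X$ of
dimension $n\geq1$, with $\deg(f)$ invertible in $k$. Let $L$ be an ample line
bundle, and let $a\geq1$ be such that $L^{\otimes a}$ is globally generated.
For $1\leq r\leq n$, put $m:=n-r$ and
$$ B_{X,L,a,r}:=\sum_{j=0}^{m}(-1)^j\binom{m}{j}h^0(X,L^{\otimes(a(m-j)+1)}). $$
Then
$$ \sum_{V\in T_\infty^r(X,f)}(L^m\cdot V)\leq\frac{B_{X,L,a,r}}{a^m}. $$
In particular, $T_\infty^r(X,f)$ is a finite set with at most
$\lfloor B_{X,L,a,r}/a^m\rfloor$ elements.
\end{theorem}

Here is the idea. Let $Z$ be a finite reduced union of members of
$T_\infty^r(X,f)$. Ample twists of $\OO_X$ and of $\II_Z$ have no higher
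cohomology, so
\begin{equation}\label{eq: key}
h^0(X,L^{\otimes(aj+1)})
=h^0(X,\II_Z\otimes L^{\otimes(aj+1)})+\chi(Z,L^{\otimes(aj+1)}|_Z)
\qquad(j\geq0).
\end{equation}
Take the $m$-th difference at $j=0$. The left side becomes $B_{X,L,a,r}$ and
the last term becomes $a^m(L^m\cdot Z)$. The middle term stays nonnegative,
because the Hilbert functions of sheaves with this vanishing property form a
class closed under taking differences (Lemma~\ref{lem: differences}).

This is the main simplification. The degree estimate in \cite[\S~3.1]{CL26}
cuts $X$ and $Z$ by a common regular sequence and propagates vanishing along
it twice, for ideal sheaves and for structure sheaves. It then expresses the
degree as the length of a finite scheme, bounds the length through an
evaluation map, and recovers $B_{X,L,a,r}$ from a Koszul resolution.
Lemma~\ref{lem: differences} replaces these steps by one short exact sequence.
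The sequence itself is the classical one from the theory of regularity
\cite[Lecture~14]{Mum66}, and the lemma has a combinatorial counterpart in
Breuer's nonnegativity theorem for Ehrhart $f^*$-vectors \cite{Bre12}.

The vanishing statement, and the plan of deriving it from a trace splitting and
Fujita's theorem, are due to Chang--Luo in the smooth case
\cite[Lemma~2.1 and Proposition~2.3]{CL26}. We keep that plan and prove the
statement in full, with two shortcuts. First, we use the trace of the function
field extension, so that flatness, base change and smoothness play no role.
Second, we reach the range of Fujita's theorem by the elementary estimate of
Kawakami--Totaro \cite[proof of Theorem~C]{KT25}. This removes
\cite[Lemma~2.2]{CL26}, and with it the eigenvalue criterion of \cite{Men20}
and the need to extend that criterion to positive characteristic.

\medskip

On projective space, Pascal's rule turns Theorem~\ref{thm: main} into the
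sharp bound of \cite[Theorem~1.3]{CL26}.

\begin{corollary}\label{cor: projective space}
Suppose that $f:\PP^n\to\PP^n$ is given by forms of degree $q>1$, with $q$
invertible in $k$. Then, for $1\leq r\leq n$,
$$ \sum_{V\in T_\infty^r(\PP^n,f)}\deg(V)\leq\binom{n+1}{r}, $$
with equality for the map $[x_0:\cdots:x_n]\mapsto[x_0^q:\cdots:x_n^q]$.
\end{corollary}

Remark~\ref{rem: no cohomology} gives a second proof of this inequality that
uses no cohomology.

\section{Preliminaries}

For a function $P$ on the nonnegative integers, set
$\Delta P(j):=P(j+1)-P(j)$, so that
$$ \Delta^mP(0)=\sum_{j=0}^m(-1)^j\binom mj P(m-j). $$
If $P$ is a polynomial with leading term $cj^m/m!$, then $\Delta^mP=c$.

\begin{lemma}\label{lem: differences}
Let $A$ be a globally generated line bundle and $\FF$ a coherent sheaf on a
projective variety $X$. Write $\FF(j):=\FF\otimes A^{\otimes j}$ and
$h_\FF(j):=h^0(X,\FF(j))$. If $H^i(X,\FF(j))=0$ for all $i>0$ and $j\geq0$,
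then $\Delta^mh_\FF(j)\geq0$ for all $m,j\geq0$.
\end{lemma}

\begin{proof}
As $k$ is infinite, some section of $A$ is nonzero at each of the finitely
many associated points of $\FF$. It defines an injection $\FF\to\FF(1)$; let
$\GG$ be the cokernel. The cohomology sequences of
$$ 0\to\FF(j)\to\FF(j+1)\to\GG(j)\to0\qquad(j\geq0) $$
show that $\GG$ satisfies the same hypothesis as $\FF$, and that
$\Delta h_\FF=h_\GG$. Repeating this $m$ times gives
$\Delta^mh_\FF=h_{\GG'}\geq0$ for some coherent sheaf $\GG'$.
\end{proof}

The next lemma rests on a standard property of integral extensions; compare
\cite[Lemma~5.14 and Proposition~5.15]{AM69}.

\begin{lemma}\label{lem: trace}
Let $g$ be a finite surjective endomorphism of a normal variety $X$, whose
degree $d$ is invertible in $k$, and let $Z$ be a totally invariant closed
subset with its reduced structure. Then there is an $\OO_X$-linear map
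$\tau:g_*\OO_X\to\OO_X$ with $\tau(1)=1$ and $\tau(g_*\II_Z)\subseteq\II_Z$.
In particular, $\II_Z$ is a direct summand of $g_*\II_Z$.
\end{lemma}

\begin{proof}
The extension of function fields $K\subseteq K'$ defined by $g$ is separable,
since $d$ is invertible. Put $\tau:=d^{-1}\Tr_{K'/K}=d^{-1}\sum_\sigma\sigma$,
summed over the $K$-embeddings $\sigma:K'\to\overline K$. Let
$\operatorname{Spec}R\subseteq X$ be a nonempty affine open set with preimage
$\operatorname{Spec}S$, and let $\overline R$ be the integral closure of $R$
in $\overline K$. Each $\sigma$ maps $S$ into $\overline R$, so
$\tau(S)\subseteq K\cap\overline R=R$.

If $I$ is the ideal of $Z$ in $R$, then its ideal in $S$ is $\sqrt{IS}$ by
total invariance. Each $\sigma$ maps $\sqrt{IS}$ into $\sqrt{I\overline R}$,
so
$$ \tau(\sqrt{IS})\subseteq R\cap\sqrt{I\overline R}=I. $$
The equality holds because $I$ is radical and every prime of $R$ lies under a
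prime of $\overline R$. Thus $\tau$ restricts to a left inverse of the
inclusion $\II_Z\to g_*\II_Z$.
\end{proof}

We use Fujita's vanishing theorem, which holds in every characteristic
(\cite[Theorem~(1)]{Fuj83}; see also \cite[Theorem~1.5]{Kee03}): \emph{given a
coherent sheaf $\FF$ and an ample Cartier divisor $H$ on a projective variety
$X$, there is an integer $t_0$ such that $H^i(X,\FF\otimes\OO_X(D))=0$ for all
$i>0$ and all Cartier divisors $D$ with $D-t_0H$ nef.}

\begin{proposition}\label{prop: vanishing}
Let $X$ and $f$ be as in Theorem~\ref{thm: main}, and let $Z$ be a
totally-periodic closed subset, possibly empty, with its reduced structure.
Then $H^i(X,\II_Z\otimes\OO_X(D))=0$ for all $i>0$ and all ample Cartier
divisors $D$.
\end{proposition}

\begin{proof}
Take $H$ ample with $f^*H-H$ ample, and rational numbers $c>1$ and
$\epsilon>0$ such that $f^*H-cH$ and $D-\epsilon H$ are nef. Pullback
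preserves nefness, so by induction $(f^e)^*D-\epsilon c^eH$ is nef for all
$e\geq0$. Let $t_0$ be Fujita's constant for $\II_Z$ and $H$. Choose $e\geq1$
such that $\epsilon c^e\geq t_0$ and $Z$ is totally invariant under $g:=f^e$.
By Lemma~\ref{lem: trace}, the group $H^i(X,\II_Z\otimes\OO_X(D))$ embeds in
$$ H^i(X,g_*\II_Z\otimes\OO_X(D))\simeq H^i(X,\II_Z\otimes\OO_X(g^*D)), $$
where the isomorphism is the projection formula for the finite map $g$. The
last group is zero for $i>0$, since $g^*D-t_0H$ is nef.
\end{proof}

\section{Proofs of the main results}

\subsection{The general bound}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $\mathcal S$ be a finite subset of $T_\infty^r(X,f)$, possibly empty. The
reduced union $Z$ of its members is totally-periodic, as one sees by taking a
common multiple of their periods. Additivity of the Euler characteristic and
Proposition~\ref{prop: vanishing}, applied to $\varnothing$ and to $Z$,
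give~\eqref{eq: key}.

The Hilbert polynomial $\chi(Z,L^{\otimes t}|_Z)$ has degree at most $m$, and
its coefficient of $t^m/m!$ is $\sum_{V\in\mathcal S}(L^m\cdot V)$; see
\cite[\S~VI.2]{Kol96}. Put $A:=L^{\otimes a}$ and $\FF:=\II_Z\otimes L$.
Applying $\Delta^m$ to~\eqref{eq: key} at $j=0$ gives
$$ B_{X,L,a,r}-a^m\sum_{V\in\mathcal S}(L^m\cdot V)=\Delta^mh_\FF(0). $$
The right side is nonnegative by Proposition~\ref{prop: vanishing} and
Lemma~\ref{lem: differences}. Each $(L^m\cdot V)$ is a positive integer, so
$|\mathcal S|\leq B_{X,L,a,r}/a^m$ for every $\mathcal S$. Hence
$T_\infty^r(X,f)$ is finite, and we may take $\mathcal S=T_\infty^r(X,f)$.
\end{proof}

\subsection{Projective space}

\begin{proof}[Proof of Corollary~\ref{cor: projective space}]
The map $f$ is int-amplified of degree $q^n$. Take $L=\OO_{\PP^n}(1)$ and
$a=1$. By Pascal's rule, the $m$-th difference of
$h^0(\PP^n,\OO_{\PP^n}(j+1))=\binom{n+1+j}{n}$ is $\binom{n+1+j}{n-m}$, so
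$B_{\PP^n,L,1,r}=\binom{n+1}{r}$. For the power map, the $\binom{n+1}{r}$
coordinate subspaces of codimension $r$ are totally invariant, which gives
equality.
\end{proof}

\begin{remark}\label{rem: no cohomology}
The inequality of Corollary~\ref{cor: projective space} also follows from
Lemma~\ref{lem: trace} by commutative algebra alone. The argument is modelled
on the Huneke--Watanabe bound for the multiplicity of an $F$-pure ring
\cite[Theorem~3.1]{HW15}, with $f$ in the role of Frobenius. The analogous
count of compatibly Frobenius split subvarieties is due to Schwede--Tucker
\cite{ST10}.

Let $Z$ be a nonempty finite union of members of $T_\infty^r(\PP^n,f)$, with
radical ideal $I\subseteq S:=k[x_0,\ldots,x_n]$, and put $m:=n-r$. Choose
coordinates in which $\Lambda:=\{x_0=\cdots=x_m=0\}$ misses $Z$, and choose
$\delta$ such that the forms in $I_\delta$ cut out $Z$. After passing to an
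iterate, we may assume that $f^{-1}(Z)=Z$ and $q\geq r\delta$. A homogeneous
lift $F=(F_0,\ldots,F_n)$ of $f$ is a finite endomorphism of $\mathbf A^{n+1}$
of degree $q^{n+1}$, under which the cone over $Z$ is totally invariant.
Lemma~\ref{lem: trace} therefore provides an additive map $\tau:S\to S$ with
$$ \tau(1)=1,\qquad \tau((u\circ F)\,v)=u\,\tau(v)\quad(u,v\in S),
\qquad \tau(I)\subseteq I. $$

The set $f^{-1}(\Lambda)=\{F_0=\cdots=F_m=0\}$ has dimension $r-1$ and misses
$Z$. Hence $F_0,\ldots,F_m$ and $r$ general forms in $I_\delta$ have no common
zero in $\PP^n$. These $n+1$ forms are a regular sequence, so the ideal they
generate contains all forms of degree greater than $(m+1)(q-1)+r(\delta-1)$.
This number is less than $(m+2)q$. For any form $u$ of degree $m+2$, we get
$u\circ F\in(F_0,\ldots,F_m)+I$, and applying $\tau$ gives
$u\in(x_0,\ldots,x_m)+I$.

By the graded Nakayama lemma, the $\binom{n+1}{r}$ monomials of degree at most
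$m+1$ in the $r$ variables $x_{m+1},\ldots,x_n$ generate $S/I$ as a module
over $k[x_0,\ldots,x_m]$. Thus
$\dim_k(S/I)_t\leq\binom{n+1}{r}\binom{t+m}{m}$ for all $t\geq0$, and letting
$t\to\infty$ gives $\deg(Z)\leq\binom{n+1}{r}$.
\end{remark}

\end{document}
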